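\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\def\Res{\mathop{\rm Res}}

\title{The Voros Coefficient of the Weber Equation\\ and the Topological Recursion\\
{\Large --- A Short Proof without the Variational Formula ---}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iwaki, Koike and Takei proved that the Voros coefficient of the Weber equation is a finite difference of the free energy of the Weber curve. We give a short proof, valid for all values of the parameters. Its tools are partial fractions, one integration by parts, and the fact that a periodic polynomial is constant. The last two replace the variational formula of Eynard and Orantin. From the general theory of the topological recursion we use only the symmetry and the pole structure of the correlation functions. We also recover the formulas for both quantities in terms of Bernoulli numbers and polynomials.
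\end{abstract}

\tableofcontents

\section{Introduction}

Voros coefficients are regularized periods of the logarithmic derivative of a WKB solution. They control the Stokes phenomena of a Schr\"odinger equation (\cite{Voros}). For the Weber equation they were computed in \cite{Voros,SS,Takei}.

The topological recursion of Eynard and Orantin (\cite{EO}) starts from an algebraic curve rather than a differential equation. It assigns to the curve multidifferentials $W_{g,n}$ and numbers $F_g$, the free energies. For many curves, iterated integrals of the $W_{g,n}$ form a WKB solution of an equation whose classical limit is that curve (\cite{MS,BE}).

Iwaki, Koike and Takei (\cite{IKT1}) linked the two theories at the level of periods. Consider the Weber equation and the Weber curve,
\begin{gather}
\label{eq:weber}
\hbar^2\frac{d^2\psi}{dx^2}=\Big(\frac{x^2}{4}-\lambda+\frac{\hbar\nu}{2}\Big)\psi,\\
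\label{eq:curve}
y^2=\frac{x^2}{4}-\lambda .
\end{gather}
Let $V(\lambda,\nu;\hbar)$ be the Voros coefficient of \eqref{eq:weber}, and let $F(\lambda;\hbar)=\sum_{g\ge0}\hbar^{2g-2}F_g(\lambda)$ be the free energy of \eqref{eq:curve}. The definitions are in \S\ref{sec:review}. The main theorem of \cite{IKT1} reads as follows.

\begin{thm}[{\cite[Theorem 1.1]{IKT1}}; cf.\ Theorem \ref{thm:main}]
\label{thm:intro}
For all $\lambda\neq0$ and $\nu\in\mathbb C$, as formal series in $\hbar$,
\[
V(\lambda,\nu;\hbar)
=F\Big(\lambda-\frac{\hbar\nu}{2}+\frac{\hbar}{2};\hbar\Big)
-F\Big(\lambda-\frac{\hbar\nu}{2}-\frac{\hbar}{2};\hbar\Big)
-\frac1\hbar\frac{\partial F_0}{\partial\lambda}
+\frac\nu2\frac{\partial^2F_0}{\partial\lambda^2}.
\]
\end{thm}

The proof in \cite{IKT1} has two large components. The first is a quantization theorem, obtained from a chain of recursions for the partially integrated $W_{g,n}$ and their restrictions to the diagonal. The second is the variational formula \cite[Theorem 5.1]{EO}, which rests on Rauch's formula. It gives
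\begin{equation}
\label{eq:var}
\int_0^\infty\!\!\cdots\!\int_0^\infty W_{g,n}=\frac{\partial^nF_g}{\partial\lambda^n}
\qquad(n\ge1,\ 2g+n\ge3).
\end{equation}
The extensions in \cite{IKT2,KO} follow the same plan. The first component can also be approached through loop equations (\cite{EG}), but that leaves the second in place. Alternatively, one can compute the two sides of the theorem separately. One then needs the value of $F_g$, either from the Harer--Zagier formula and a matrix model or lattice point interpretation of the recursion (\cite{HZ,Nor}), or from $x$--$y$ duality (\cite{Hock}).

The proof given here uses none of these results. It rests on two observations.
\begin{itemize}
\item[(a)] For the Weber curve the recursion just takes principal parts at the turning points. After summing over $g$ and $n$, the function concerned has only one other pole, and that pole is simple. Subtracting it gives the Riccati equation.
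\item[(b)] The Weber equation itself forces \eqref{eq:var}. It depends on $\lambda$ and $\nu$ only through $\lambda-\hbar\nu/2$. This makes a certain polynomial in $\nu$ periodic, hence constant, and the vanishing of its coefficients is the induction step in $n$. The initial cases take one integration by parts and two elementary integrals.
\end{itemize}
The only outside input is the symmetry and the pole structure of $W_{g,n}$ (Theorem \ref{thm:EO}), which the original proof uses as well.

To our knowledge, the argument (b) is new. The other ideas have precedents. The integration divisor comes from \cite{BE}. The principal part formula in (a) is a form of the loop equations. The device of keeping the endpoint of the divisor apart from the variable of the loop equation until the last step is that of Eynard and Garcia-Failde (\cite{EG}; see also \cite{MO}). Formula \eqref{eq:VP} and the closing Taylor expansion are as in \cite{IKT1}. We prove the quantization only for the Weber curve, which is all that Theorem \ref{thm:intro} requires.

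As applications we rederive the three-term difference equation for $F$ and the explicit forms of $F_g$ and $V$ (Theorems \ref{thm:three} and \ref{thm:explicit}). They play no role in the proof of Theorem \ref{thm:intro}.

In \S\ref{sec:review} we fix the definitions. We carry out (a) in \S\ref{sec:quant} and (b) in \S\ref{sec:rel}, where the proof of Theorem \ref{thm:intro} ends. The rest of \S\ref{sec:main} contains the applications.

\section{The Voros coefficient and the topological recursion}
\label{sec:review}

Fix local branches of $\sqrt\lambda$ and $\log\lambda$, and parametrize \eqref{eq:curve} by
\[
x(z)=\sqrt\lambda\,\Big(z+\frac1z\Big),\qquad
y(z)=\frac{\sqrt\lambda}{2}\Big(z-\frac1z\Big).
\]
The involution $\bar z=1/z$ preserves $x$ and changes the sign of $y$. Its fixed points $z=\pm1$ lie over the turning points $x=\pm2\sqrt\lambda$, and $z=0,\infty$ lie over $x=\infty$. We have
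\begin{equation}
\label{eq:basic}
dx=2y\,\frac{dz}{z},\qquad
x(z)-x(p)=\frac{\sqrt\lambda}{z}\,(z-p)(z-\bar p).
\end{equation}
Throughout, we put
\[
s=\frac{1-\nu}{2},
\]
and a prime on a function means $d/dx$.

\subsection{WKB solution}

The logarithmic derivative $S=\sum_{m\ge-1}\hbar^mS_m$ of a WKB solution of \eqref{eq:weber} solves the Riccati equation
\begin{equation}
\label{eq:ric}
\hbar^2(S'+S^2)=\frac{x^2}{4}+\frac\hbar2-(\lambda+\hbar s).
\end{equation}
We take $S_{-1}=y$. Then $2yS_0+y'=\frac12-s$ and $y'=x/(4y)$, so
\begin{equation}
\label{eq:S0}
S_0=\frac{1}{2y(z)}\Big(\frac{1}{1-z^2}-s\Big).
\end{equation}
The remaining coefficients are determined by
\begin{equation}
\label{eq:wkb}
2yS_{m+1}+S_m'+\sum_{j=0}^mS_jS_{m-j}=0\qquad(m\ge0).
\end{equation}

\subsection{Voros coefficient}

By induction on \eqref{eq:wkb}, each $S_m$ with $m\ge1$ is holomorphic in $(1/x,\lambda,s)$ near $x=\infty$ on either sheet, and is $O(x^{-2})$ there. Take a path from $z=0$ to $z=\infty$ that avoids $\pm1$. The Voros coefficient is
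\[
V(\lambda,\nu;\hbar)=\sum_{m\ge1}\hbar^mV_m,\qquad
V_m=\int_{z=0}^{z=\infty}S_m\,dx .
\]
The integrals converge. They may be differentiated in $\lambda$ and $s$ under the integral sign, with $x$ held fixed. Theorem \ref{thm:quant} will show that they do not depend on the path.

\subsection{Topological recursion}

\begin{dfn}[\cite{EO}]
Put $W_{0,1}=y\,dx$ and $W_{0,2}(z_1,z_2)=dz_1dz_2/(z_1-z_2)^2$, and let $W_{g,n}=0$ for $g<0$. For $2g+n\ge2$ and $J=\{1,\dots,n\}$, define
\[
W_{g,n+1}(z_0,z_J)=\sum_{r=\pm1}\Res_{z=r}K(z_0,z)\,R_{g,n}(z,z_J)\,dx(z)^2,
\]
where
\begin{gather*}
K(z_0,z)=\frac{\int_{\zeta=\bar z}^{\zeta=z}W_{0,2}(z_0,\zeta)}{2\big(y(z)-y(\bar z)\big)\,dx(z)},\\
\begin{aligned}
R_{g,n}(z,z_J)\,dx(z)^2&=W_{g-1,n+2}(z,\bar z,z_J)\\
&\quad+\sum_{\substack{g_1+g_2=g\\ J_1\sqcup J_2=J}}^{\prime}
W_{g_1,|J_1|+1}(z,z_{J_1})\,W_{g_2,|J_2|+1}(\bar z,z_{J_2}).
\end{aligned}
\end{gather*}
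The primed sum omits the terms that contain $W_{0,1}$.
\end{dfn}

The following is the one result that we quote.

\begin{thm}[{\cite[Theorems 4.2 and 4.6]{EO}}]
\label{thm:EO}
For $2g+n\ge3$, $W_{g,n}$ is a symmetric meromorphic multidifferential on $(\mathbb P^1)^n$. Its poles lie on the hyperplanes $z_i=\pm1$, and it has no residue in any variable.
\end{thm}

So the iterated integrals of these $W_{g,n}$, along paths avoiding $\pm1$, are rational functions of the endpoints. Also, $K$ is proportional to $\lambda^{-1}$. By induction, $W_{g,n}$ is therefore proportional to $\lambda^{2-2g-n}$ in the coordinates $z_i$.

\subsection{Free energy}

For $g\ge2$, with $\Phi$ any local primitive of $y\,dx$,
\begin{equation}
\label{eq:Fg}
F_g=\frac{1}{2-2g}\sum_{r=\pm1}\Res_{z=r}\Phi(z)\,W_{g,1}(z).
\end{equation}
Thus $F_g$ is proportional to $\lambda^{2-2g}$. The first two free energies are defined in \cite[\S4.2]{EO} by separate closed formulas. For the Weber curve they are, as in \cite{IKT1},
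\[
F_0=\frac{\lambda^2}{2}\log\lambda-\frac34\lambda^2,\qquad
F_1=-\frac1{12}\log\lambda .
\]

\section{Quantization of the Weber curve}
\label{sec:quant}

\subsection{WKB coefficients from the correlation functions}

Write
\[
\int_{D(p)}=s\int_0^p+\,(1-s)\int_\infty^p
\]
for integration over the divisor $D(p)=[p]-s[0]-(1-s)[\infty]$. Let $\int_{D(p)^n}$ denote this operation applied to each of the last $n$ variables. For $m\ge1$ define the rational function
\[
\Psi_m(p)=\sum_{\substack{2g-2+n=m\\ g\ge0,\ n\ge1}}\frac1{n!}\int_{D(p)^n}W_{g,n}.
\]

\begin{thm}
\label{thm:quant}
For every $m\ge1$ we have $S_m\,dx=d\Psi_m$.
\end{thm}

\subsection{Preparation for the proof}

By symmetry, $R_{g,n}$ is invariant under $z\mapsto\bar z$, so it is a rational function of $x=x(z)$. For a rational function $R$ of $x$, let
\[
(\Pi R)(x_0)=\sum_{a=\pm2\sqrt\lambda}\Res_{x=a}\frac{R(x)\,dx}{x_0-x}
\]
be the sum of its principal parts at the two turning points.

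\begin{lem}
\label{lem:pp}
For $2g+n\ge2$,
\begin{equation}
\label{eq:pp}
W_{g,n+1}(z,z_J)=\frac{dz}{z}\;\Pi R_{g,n},
\end{equation}
where the right-hand side is evaluated at $x(z)$. In particular, $W_{g,n+1}$ changes sign under $z\mapsto\bar z$.
\end{lem}

\begin{proof}
By \eqref{eq:basic},
\[
K(z_0,z)=\frac{(z-\bar z)\,dz_0}{(z_0-z)(z_0-\bar z)\,4y(z)\,dx(z)}
=\frac{dz_0}{z_0}\cdot\frac{1}{2\big(x(z_0)-x(z)\big)\,dx(z)}.
\]
The residue at $z=\pm1$ of a form pulled back from the $x$-plane is twice its residue at $x=\pm2\sqrt\lambda$. This gives \eqref{eq:pp}. The last claim follows from $d\bar z/\bar z=-dz/z$.
\end{proof}

The operator $\Pi$ is an integral over two small circles. Hence it commutes with integration in the variables $z_J$ along paths that avoid $\pm1$.

\subsection{Proof of Theorem \ref{thm:quant}}

Let $p\notin\{0,\pm1,\infty\}$, and introduce two power series in $\hbar$:
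\begin{align*}
u(z,p)&=\sum_{(g,n)\ne(0,0)}\frac{\hbar^{2g-1+n}}{n!}\int_{D(p)^n}\frac{W_{g,n+1}(z,\,\cdot\,)}{dx(z)},\\
v(z,p)&=\sum_{g,n\ge0}\frac{\hbar^{2g+n}}{n!}\int_{D(p)^n}\frac{W_{g,n+2}(z,\bar z,\,\cdot\,)}{dx(z)^2}.
\end{align*}
Each power of $\hbar$ receives finitely many terms. A subscript $m$ denotes the coefficient of $\hbar^m$, and all statements below hold coefficient by coefficient.

\medskip
\noindent{\bf Summing the recursion.}\quad
Apply $\frac{\hbar^{2g-1+n}}{n!}\int_{D(p)^n}$ to \eqref{eq:pp} and sum over $2g+n\ge2$. There are $\binom{n}{k}$ splittings of $J$ with $|J_1|=k$, and $dz/z=dx/(2y)$. We obtain
\begin{equation}
\label{eq:sum}
2y(z)\,(u-u_0)=\hbar\,\Pi R,\qquad R:=v(z,p)+u(z,p)\,u(\bar z,p).
\end{equation}

\medskip
\noindent{\bf Computing $\Pi R$.}\quad
Put $f(z,p)=-u(\bar z,p)$. Integrating $W_{0,2}$ gives
\begin{equation}
\label{eq:u0}
u_0=\frac1{2y(z)}\Big(\frac{z}{z-p}-s\Big),\qquad
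f_0=\frac1{2y(z)}\Big(\frac{1}{1-pz}-s\Big).
\end{equation}
By \eqref{eq:basic}, $u_0-f_0=1/(x(z)-x(p))$. For $m\ge1$, Lemma \ref{lem:pp} gives $u_m=f_m$. Hence
\[
R=v-f^2-\frac{f}{x(z)-x(p)}.
\]
By Theorem \ref{thm:EO} and \eqref{eq:u0}, the only pole of $u$ or $v$ other than $z=\pm1$ is the simple pole of $u_0$ at $z=p$. Moreover, $u$ and $v$ vanish at $z=0,\infty$. So $R$ is a rational function of $x(z)$ that vanishes at infinity and has just one pole besides the turning points, at $x(p)$. Since $v$ and $f$ are holomorphic at $z=p$, the principal part there is $-f(p,p)/(x(z)-x(p))$. The partial fraction decomposition of $R$ therefore gives
\begin{equation}
\label{eq:PiR}
\Pi R=v(z,p)-f(z,p)^2-\frac{f(z,p)-f(p,p)}{x(z)-x(p)}.
\end{equation}

\medskip
\noindent{\bf Letting $z\to p$.}\quad
Put $\sigma(p)=f(p,p)$. When a term of $f$ is differentiated in $p$, its integrations all contribute equally, by symmetry. Thus
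\[
\frac{\partial f(z,p)}{\partial x(p)}
=-\sum_{g,n\ge0}\frac{\hbar^{2g+n}}{n!}\int_{D(p)^n}\frac{W_{g,n+2}(\bar z,p,\,\cdot\,)}{dx(z)\,dx(p)},
\]
which equals $-v(p,p)$ at $z=p$. The difference quotient in \eqref{eq:PiR} tends to $\partial f/\partial x(z)$ at $z=p$. These two partial derivatives add up to $\sigma'$, so $\Pi R$ tends to $-\sigma'-\sigma^2$. As $u-u_0=f-f_0$, equation \eqref{eq:sum} becomes
\[
2y\,(\sigma-\sigma_0)+\hbar\,(\sigma'+\sigma^2)=0 .
\]
This is the recursion \eqref{eq:wkb}. Also $\sigma_0=S_0$, by \eqref{eq:S0} and \eqref{eq:u0}. Hence $\sigma_m=S_m$ for all $m\ge0$. For $m\ge1$ we conclude, using symmetry once more, that
\[
S_m\,dx(p)=u_m(p,p)\,dx(p)=d\Psi_m(p).
\]
This proves Theorem \ref{thm:quant}.\qed

\section{The Voros coefficient and the free energy of the Weber curve}
\label{sec:main}

\subsection{The relation between $V$ and $F$}
\label{sec:rel}

In terms of $s$, Theorem \ref{thm:intro} takes the following form.

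\begin{thm}
\label{thm:main}
For all $\lambda\ne0$ and $s\in\mathbb C$,
\[
V=F(\lambda+\hbar s;\hbar)-F(\lambda+\hbar(s-1);\hbar)
-\frac1\hbar\,\partial_\lambda F_0-\frac{2s-1}{2}\,\partial_\lambda^2F_0 .
\]
\end{thm}

For $n\ge1$, $2g+n\ge3$ and $m\ge1$, put
\[
I_{g,n}=\int_0^\infty\!\!\cdots\!\int_0^\infty W_{g,n},\qquad
P_m(t)=\sum_{\substack{2g-2+n=m\\ g\ge0,\ n\ge1}}I_{g,n}\,\frac{t^n}{n!}.
\]
The coefficients of the polynomial $P_m$ depend on $\lambda$ but not on $s$. We have $\int_{D(\infty)}=s\int_0^\infty$ and $\int_{D(0)}=(s-1)\int_0^\infty$, so Theorem \ref{thm:quant} gives
\begin{equation}
\label{eq:VP}
V_m=\Psi_m(\infty)-\Psi_m(0)=P_m(s)-P_m(s-1).
\end{equation}
Two lemmas identify the numbers $I_{g,n}$.

\begin{lem}
\label{lem:step}
For $n\ge1$ and $2g+n\ge3$ we have $I_{g,n+1}=\partial_\lambda I_{g,n}$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:step}]
The operator $\partial_s-\hbar\partial_\lambda$, at fixed $x$, kills the right-hand side of \eqref{eq:ric}. So $T=(\partial_s-\hbar\partial_\lambda)S$ satisfies $T'+2ST=0$. If $T$ had a lowest nonzero term $\hbar^kT_k$, the term $2yT_k\hbar^{k-1}$ could not cancel. Hence $T=0$, that is, $\partial_sS_{m+1}=\partial_\lambda S_m$. Integration gives
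\[
\partial_sV_{m+1}=\partial_\lambda V_m\qquad(m\ge1).
\]
By \eqref{eq:VP}, this says that the polynomial $C=\partial_tP_{m+1}-\partial_\lambda P_m$ satisfies $C(s)=C(s-1)$ for all $s$. Therefore $C$ is constant. For $m=2g-2+n$, the coefficient of $t^n/n!$ in $C$ is $I_{g,n+1}-\partial_\lambda I_{g,n}$, and it vanishes because $n\ge1$.
\end{proof}

\begin{lem}
\label{lem:base}
We have $I_{g,1}=\partial_\lambda F_g$ for $g\ge1$, and $I_{0,3}=\partial_\lambda^3F_0$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:base}]
For $g\ge1$, the function $R_{g,0}$ has poles only at the turning points. It is $O(x^{-4})$ at infinity, because $R_{g,0}\,dx^2$ is holomorphic at $z=0,\infty$. So $\Pi R_{g,0}=R_{g,0}$, and $W_{g,1}=R_{g,0}\,dz/z$ by \eqref{eq:pp}. The rational function $h(z)=\int_\infty^zW_{g,1}$ is therefore $O(z^{-4})$ at $\infty$, and equals $-I_{g,1}+O(z^4)$ at $0$.

Let $g\ge2$. We have $y\,dx=\frac\lambda2(z-2z^{-1}+z^{-3})\,dz$. Integrating by parts in \eqref{eq:Fg} and applying the residue theorem, we get
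\[
(2-2g)F_g=-\sum_{r=\pm1}\Res_{z=r}h\,y\,dx
=\Big(\Res_{z=0}+\Res_{z=\infty}\Big)h\,y\,dx=\lambda I_{g,1}.
\]
The left-hand side equals $\lambda\,\partial_\lambda F_g$, since $F_g$ is proportional to $\lambda^{2-2g}$.

For $g=1$ we have $R_{1,0}=W_{0,2}(z,\bar z)/dx^2=-z^4/(\lambda(z^2-1)^4)$, so
\[
I_{1,1}=\int_0^\infty\frac{-z^3\,dz}{\lambda(z^2-1)^4}
=\Big[\frac{3z^2-1}{12\lambda(z^2-1)^3}\Big]_0^\infty
=-\frac1{12\lambda}=\partial_\lambda F_1 .
\]
Finally, $\int_0^\infty W_{0,2}(z,\,\cdot\,)=-dz/z$. So the integral of $R_{0,2}$ over $z_1$ and $z_2$ is $-2/(x^2-4\lambda)$, which $\Pi$ leaves unchanged. By \eqref{eq:pp},
\[
I_{0,3}=\int_0^\infty\frac{-2z\,dz}{\lambda(z^2-1)^2}
=\Big[\frac1{\lambda(z^2-1)}\Big]_0^\infty=\frac1\lambda=\partial_\lambda^3F_0 .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemmas \ref{lem:step} and \ref{lem:base} give $I_{g,n}=\partial_\lambda^nF_g$ whenever $n\ge1$ and $2g+n\ge3$. By \eqref{eq:VP},
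\[
V=\sum_{\substack{g\ge0,\ n\ge1\\ 2g+n\ge3}}\hbar^{2g-2+n}\,\frac{s^n-(s-1)^n}{n!}\,\partial_\lambda^nF_g .
\]
This is the Taylor expansion of $F(\lambda+\hbar s;\hbar)-F(\lambda+\hbar(s-1);\hbar)$ with the terms $(g,n)=(0,1)$ and $(0,2)$ left out. Those two terms are $\hbar^{-1}\partial_\lambda F_0$ and $\frac{2s-1}{2}\partial_\lambda^2F_0$.
\end{proof}

\subsection{The three-term difference equation}

The next two theorems are also due to \cite{IKT1}. The first uses the raising operator idea of \cite{Takei}, which we need at only one value of $\nu$.

\begin{thm}
\label{thm:three}
$F(\lambda+\hbar;\hbar)-2F(\lambda;\hbar)+F(\lambda-\hbar;\hbar)=\log\lambda$.
\end{thm}

\begin{proof}
Since $\partial_\lambda^2F_0=\log\lambda$, Theorem \ref{thm:main} reduces the claim to $V|_{s=0}=V|_{s=1}$. Put $A=x/2+\hbar S|_{s=1}$, whose leading term is $\sqrt\lambda\,z$. Equation \eqref{eq:ric} for $s=1$ reads
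\[
\hbar A'+A^2-xA+\lambda=0 .
\]
Hence $\widetilde S=S|_{s=1}+A'/A$ satisfies $\hbar\widetilde S=x/2-\lambda/A$. Its leading term is $y/\hbar$, and
\[
\hbar^2(\widetilde S'+\widetilde S^2)
=\frac{x^2}{4}+\frac\hbar2+\frac{\lambda}{A^2}\,(\hbar A'-xA+\lambda)
=\frac{x^2}{4}+\frac\hbar2-\lambda .
\]
So $\widetilde S=S|_{s=0}$, and
\[
V|_{s=0}-V|_{s=1}=\Big[\log\frac{A}{\sqrt\lambda\,z}\Big]_{z=0}^{z=\infty},
\qquad
\frac{A}{\sqrt\lambda\,z}=1+\sum_{m\ge0}\hbar^{m+1}\frac{S_m|_{s=1}}{\sqrt\lambda\,z}.
\]
For $s=1$, every $S_m$ with $m\ge0$ is $O(z^2)$ at $0$ and bounded at $\infty$; for $m=0$ see \eqref{eq:S0}. So the logarithm vanishes at both ends.
\end{proof}

\subsection{Explicit forms of the free energy and the Voros coefficient}

Define the Bernoulli polynomials by $we^{tw}/(e^w-1)=\sum_{k\ge0}B_k(t)\,w^k/k!$, and put $B_k=B_k(0)$.

\begin{thm}
\label{thm:explicit}
For $g\ge2$ and $m\ge1$,
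\[
F_g=\frac{B_{2g}}{2g(2g-2)}\,\lambda^{2-2g},\qquad
V_m=\frac{B_{m+1}\big((1+\nu)/2\big)}{m(m+1)}\,\lambda^{-m}.
\]
\end{thm}

\begin{proof}
With $w=\hbar\partial_\lambda$, Theorem \ref{thm:three} says $(e^w-1)(1-e^{-w})F=\log\lambda$. Apply to this equation the two power series
\[
\frac{w^2e^w}{(e^w-1)^2}=\sum_{k\ge0}(1-k)B_k\frac{w^k}{k!}
\qquad\text{and}\qquad\frac{we^{sw}}{e^w-1}.
\]
The left-hand side becomes $w^2F$ and $w\,e^{sw}(1-e^{-w})F$, respectively. By Theorem \ref{thm:main}, $V_m$ is the coefficient of $\hbar^m$ in $e^{sw}(1-e^{-w})F$. Comparing coefficients gives
\[
\partial_\lambda^2F_g=\frac{(2g-1)B_{2g}}{2g\,\lambda^{2g}},\qquad
\partial_\lambda V_m=\frac{(-1)^mB_{m+1}(s)}{(m+1)\,\lambda^{m+1}}.
\]
Now $F_g$ is proportional to $\lambda^{2-2g}$, and $V_m$ is proportional to $\lambda^{-m}$ by \eqref{eq:VP}. Both formulas follow, using $B_k(1-s)=(-1)^kB_k(s)$ for the second.
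\end{proof}

\begin{thebibliography}{IKT2}

\bibitem[BE]{BE}
V.~Bouchard and B.~Eynard, Reconstructing WKB from topological recursion, J. \'Ec. polytech. Math. {\bf 4} (2017), 845--908; arXiv:1606.04498.

\bibitem[EG]{EG}
B.~Eynard and E.~Garcia-Failde, From topological recursion to wave functions and PDEs quantizing hyperelliptic curves, arXiv:1911.07795.

\bibitem[EO]{EO}
B.~Eynard and N.~Orantin, Invariants of algebraic curves and topological expansion, Commun. Number Theory Phys. {\bf 1} (2007), 347--452.

\bibitem[HZ]{HZ}
J.~Harer and D.~Zagier, The Euler characteristic of the moduli space of curves, Invent. Math. {\bf 85} (1986), 457--485.

\bibitem[H]{Hock}
A.~Hock, Symplectic (non-)invariance of the free energy in topological recursion, arXiv:2502.18115.

\bibitem[IKT1]{IKT1}
K.~Iwaki, T.~Koike and Yumiko Takei, Voros coefficients for the hypergeometric differential equations and Eynard-Orantin's topological recursion, Part I: For the Weber equation, arXiv:1805.10945.

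\bibitem[IKT2]{IKT2}
K.~Iwaki, T.~Koike and Yumiko Takei, Voros coefficients for the hypergeometric differential equations and Eynard-Orantin's topological recursion, Part II: For the confluent family of hypergeometric equations, arXiv:1810.02946.

\bibitem[KO]{KO}
O.~Kidwai and K.~Osuga, Refined BPS structures and topological recursion -- the Weber and Whittaker curves, arXiv:2311.17046.

\bibitem[MO]{MO}
O.~Marchal and N.~Orantin, Quantization of hyper-elliptic curves from isomonodromic systems and topological recursion, arXiv:1911.07739.

\bibitem[MS]{MS}
M.~Mulase and P.~Su{\l}kowski, Spectral curves and the Schr\"odinger equations for the Eynard-Orantin recursion, arXiv:1210.3006.

\bibitem[N]{Nor}
P.~Norbury, String and dilaton equations for counting lattice points in the moduli space of curves, Trans. Amer. Math. Soc. {\bf 365} (2013), 1687--1709.

\bibitem[SS]{SS}
H.~Shen and H.~J.~Silverstone, Observations on the JWKB treatment of the quadratic barrier, in: Algebraic Analysis of Differential Equations, Springer, 2008, 237--250.

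\bibitem[T]{Takei}
Yoshitsugu Takei, Sato's conjecture for the Weber equation and transformation theory for Schr\"odinger equations with a merging pair of turning points, RIMS K\^oky\^uroku Bessatsu {\bf B10} (2008), 205--224.

\bibitem[V]{Voros}
A.~Voros, The return of the quartic oscillator. The complex WKB method, Ann. Inst. H. Poincar\'e Sect. A {\bf 39} (1983), 211--338.

\end{thebibliography}

\end{document}
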